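\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\la}{\mathfrak{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfemph}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Graded contractions up to isomorphism and as limits]{Graded contractions up to isomorphism\\ and as limits}
\author{Claude}
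\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Weimar-Woods on the equivalence of generic graded contractions, and show that over $\bb C$ it stays true when the gradings are forgotten: for any abelian group $G$, two generic graded contractions differ by a normalization as soon as they produce isomorphic Lie algebras from every $G$-graded Lie algebra. For finite $G$ we also determine when one generic graded contraction always produces a graded degeneration of what another produces.

We then classify, for every complex simple Lie algebra, all its contractions of maximal toral rank, together with the degenerations among them. They are graded contractions of the root decomposition, and they correspond to the faces of a polyhedral cone. As an application, every toric singularity, normal or not, occurs in the variety of contractions of some $\f{sl}_n$.
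\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contractions entered Lie theory through the work of Segal \cite{Segal} and of In\"on\"u and Wigner \cite{IW}, who wanted to describe the symmetries of one physical theory as a limit of the symmetries of another. One changes the basis of a Lie algebra in a way that depends on a parameter, and lets the change become singular while the structure constants converge. Over $\bb C$, the algebras so obtained are the \emph{degenerations} of the given one, that is, the points in the closure of its orbit in the variety of Lie brackets \cite{Burde}.

Orbit closures are hard to compute, and de Montigny and Patera \cite{dMP} proposed an algebraic substitute. Given a grading $\la=\bigoplus_{g\in G}\la_g$, a \emph{graded contraction} multiplies each partial bracket $\la_g\times\la_h\to\la_{g+h}$ by a scalar $\ep(g,h)$, in such a way that the result $\la^\ep$ is again a Lie algebra. The subject has developed along two lines. One of them fixes a grading on a simple Lie algebra. Three gradings on $\f{sl}_3$ were treated in \cite{CPSW,HNPT,HN}. Draper, Meyer and S\'anchez-Ortega \cite{DMS} solved the case of the $\bb Z_2^3$-grading on $\f g_2$ without a computer, and their method was extended to orthogonal and exceptional algebras in \cite{DMS2,CDM}. The other line fixes only the group, and studies the \emph{generic} graded contractions, which apply to all $G$-graded Lie algebras at once \cite{dMP,WW06,KK}.

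Both lines begin by solving equations for $\ep$ modulo \emph{normalization}, that is, modulo rescaling of the homogeneous components. This leaves two questions about the Lie algebras themselves.
\begin{enumerate}
\item[(1)] Do different normalization classes give different Lie algebras?
\item[(2)] When is $\la^\ep$ a contraction of $\la$ in the original sense?
\end{enumerate}
Weimar-Woods \cite[Conjecture~2.15]{WW06} conjectured an answer to (1): two generic graded contractions that give graded-isomorphic algebras for every $\la$ should differ by a normalization. The analogous statement for one fixed $\la$ is shown in \cite{DMS} to be true for the grading on $\f g_2$ and false in general. Kochetov and Koval \cite{KK} proved a functorial version of the conjecture, in which the isomorphisms are natural. As for (2), the limits of normalizations of the trivial solution, called \emph{continuous}, are contractions \cite{WW95,WW06,KK}. The other solutions are called \emph{discrete}, but their definition does not exclude that they are limits along some non-diagonal change of basis.

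Our first goal is to answer these questions in the generic setting. We prove the conjecture over every field of characteristic zero, using a single semisimple test algebra (Theorem~\ref{th_graded}). Over $\bb C$ we prove much more. For every abelian group $G$,
\[
\ep \text{ and } \ep' \text{ differ by a normalization}
\iff
\la^\ep\cong\la^{\ep'}\ \text{ for every $G$-graded }\la ,
\]
where the isomorphisms need not respect the gradings in any way (Theorem~\ref{th_main}). Hence the normalization classes described in \cite{WW06,KK} are exactly the classes that Lie algebra isomorphisms can distinguish. For finite $G$, limits of normalizations likewise account for all the graded degenerations that hold for every $\la$ (Theorem~\ref{th_gradedlimits}). Moreover, a graded contraction that retains the action of $\la_0$ is a contraction of every $\la$ if and only if it is continuous (Theorem~\ref{th_limits}).

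Our second goal is to answer the same questions for a fixed grading on every simple Lie algebra $\f g$. We take the root decomposition, and the graded contractions that retain the action of the Cartan subalgebra. Here there is a converse as well: \emph{every} contraction of $\f g$ of maximal toral rank is such a graded contraction. These contractions are finite in number, and the faces of a polyhedral cone classify them and the degenerations among them (Theorem~\ref{th_simple}). This gives access to the geometry of the variety of all contractions of $\f g$. For $\f g=\f{sl}_n$ we find every toric singularity in it, and at least $2^{n^2/4-O(n\log n)}$ maximal proper contractions (Theorem~\ref{th_universal} and Corollary~\ref{cor_maximal}).

Several tools are borrowed. Conjugacy of maximal tori is the classical way of making isomorphisms of nilpotent Lie algebras monomial \cite{San}, and the use of a torus to cut down the variety of Lie brackets goes back to Carles \cite{Carles}. The cone is that of the concave functions of Bruhat and Tits \cite{BT}. In type $A$ these are the exponent matrices of tiled orders, and our graded contractions parallel the full matrix algebras of Fujita \cite{Fujita}. Theorem~\ref{th_universal} is in the spirit of \cite{Vakil}, and Corollary~\ref{cor_maximal} is modelled on Avis's construction of extreme rays of the metric cone from graphs \cite{Avis}.

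The definitions are collected in \S\ref{sec2}. The conjecture and its ungraded form are proved in \S\ref{sec3}. Root decompositions are treated in \S\ref{sec4}, and the results are used in \S\ref{sec5} to study limits of generic graded contractions. In \S\ref{sec6} we describe the variety of contractions of a simple Lie algebra locally.

\section{Preliminaries}\label{sec2}

Lie algebras are finite-dimensional, and complex except in \S\ref{sec31}. The letter $G$ denotes an abelian group, written additively. The support of a $G$-grading need not generate $G$.

\subsection{Graded contractions}

Let $\la=\bigoplus_{g\in G}\la_g$ be a graded Lie algebra over a field $\bb F$. A map $\ep\colon G\times G\to\bb F$ is a \bfemph{graded contraction} of $\la$ if
\[
[x,y]^\ep:=\ep(g,h)[x,y],\qquad x\in\la_g,\ y\in\la_h,
\]
is a Lie bracket. The resulting graded Lie algebra is denoted by $\la^\ep$.

\begin{define}
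A map $\ep\colon G\times G\to\bb F$ is a \bfemph{generic graded contraction} if, for all $g,h,k\in G$,
\begin{equation}\label{eq_generic}
\ep(g,h)=\ep(h,g),\qquad \ep(g,h)\ep(g+h,k)=\ep(h,k)\ep(g,h+k).
\end{equation}
Its \bfemph{support} is the set $S$ of pairs on which it does not vanish. We call $\ep$ \bfemph{unital} if $\ep(0,g)=1$ for all $g$.
\end{define}

Such a map is a graded contraction of every $G$-graded Lie algebra. The characteristic function $\one_S$ of its support also satisfies \eqref{eq_generic}.

\begin{define}
The \bfemph{normalization} of $\ep$ by a map $\alpha\colon G\to\bb F^\times$ is
\[
\ep^\alpha(g,h):=\ep(g,h)\frac{\alpha(g)\alpha(h)}{\alpha(g+h)} .
\]
We write $\ep\sim_n\ep'$ if $\ep'=\ep^\alpha$ for some $\alpha$.
\end{define}

Multiplication by $\alpha(g)$ on each $\la_g$ is a graded isomorphism $\la^{\ep^\alpha}\to\la^\ep$. Here and below, a \emph{graded isomorphism} maps each homogeneous component onto the component of the same degree.

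\subsection{Degenerations and torus orbits}\label{sec22}

The group $\GL(V)$ acts on the Lie brackets on $V$ by $(A\cdot\mu)(x,y)=A\mu(A^{-1}x,A^{-1}y)$. A bracket in the closure of the orbit of $\mu$ is a \bfemph{degeneration}, or \bfemph{contraction}, of $\mu$. The Zariski and Euclidean closures agree. If $V$ and $\mu$ are graded and $\GL(V)$ is replaced by $\prod_g\GL(V_g)$, we speak of a \bfemph{graded degeneration}.

We use the standard description of the closure of a torus orbit \cite{CLS}. Let a torus $T$ act linearly on a vector space, and let $v=\sum v_\chi$ be the decomposition of a vector into nonzero weight vectors. Then $\overline{Tv}$ is the spectrum of the algebra of the monoid generated by these weights $\chi$. Let $\mathcal C$ be the cone of real cocharacters that are nonnegative on all of them. For a face $F$ of $\mathcal C$, let $v_F$ be the sum of the $v_\chi$ such that $\chi$ vanishes on $F$. Then
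\begin{equation}\label{eq_toric}
\overline{Tv}=\bigsqcup_F Tv_F,\qquad\qquad v_{F'}\in\overline{Tv_F}\iff F\subseteq F'.
\end{equation}

For finite $G$, a generic graded contraction is \bfemph{continuous} if it is a limit of normalizations of the constant map $1$. By \eqref{eq_toric}, this means that $\ep\sim_n\one_S$ and that there is $f\colon G\to\bb R$ with $f(g)+f(h)\ge f(g+h)$ for all $g,h$, equality holding exactly on $S$.

\section{Classification of generic graded contractions}\label{sec3}

\subsection{Classification up to graded isomorphism}\label{sec31}

In this subsection $\bb F$ is a field of characteristic zero, and $\f s$ is a split simple Lie algebra over $\bb F$ of rank at least $2$, for instance $\f{sl}_3$ or $\f g_2$. We need the following theorem of Leger and Luks \cite{LL}: if $d_1,d_2,d_3\in\f{gl}(\f s)$ satisfy
\begin{equation}\label{eq_ternary}
[d_1u,v]+[u,d_2v]=d_3[u,v]\qquad\text{for all }u,v\in\f s,
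\end{equation}
then $d_1\in\ad\f s\oplus\bb F\id$. By skew-symmetry the same holds for $d_2$.

\begin{lemma}\label{le_isotopy}
Let $A,B,C\in\GL(\f s)$ satisfy $C[u,v]=[Au,Bv]$ for all $u,v$. Then $A=a\sigma$, $B=b\sigma$ and $C=ab\sigma$ for some $a,b\in\bb F^\times$ and $\sigma\in\Aut(\f s)$.
\end{lemma}

\begin{proof}
For $x\in\f s$, the conjugates of $\ad x$ by $A$, $B$ and $C$ satisfy \eqref{eq_ternary}. They have trace zero, so the first two are inner derivations. Write
\[
A(\ad x)A^{-1}=\ad\sigma x,\qquad B(\ad x)B^{-1}=\ad\tau x .
\]
Then $\sigma$ and $\tau$ are automorphisms. The maps $\sigma^{-1}A$ and $\tau^{-1}B$ commute with $\ad\f s$, so $A=a\sigma$ and $B=b\tau$ for some scalars $a,b$.

Put $y=\sigma x-\tau x$. Subtracting the solution $(\ad\tau x,\ad\tau x,\ad\tau x)$ of \eqref{eq_ternary} from the solution above, we get one with $d_1=\ad y$ and $d_2=0$. Taking $v=u$ gives $(\ad u)^2y=0$ for all $u$. Hence the Casimir operator kills $y$, and $y=0$. Thus $\tau=\sigma$, and $C=ab\sigma$ on $[\f s,\f s]=\f s$.
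\end{proof}

\begin{theorem}\label{th_graded}
Let $G$ be finite, and let $\la=\f s\otimes\bb F[G]$ with $\la_g=\f s\otimes g$. For generic graded contractions $\ep$ and $\ep'$, there is a graded isomorphism $\la^{\ep'}\to\la^{\ep}$ if and only if $\ep\sim_n\ep'$. In particular, the conjecture of Weimar-Woods holds over $\bb R$ and over $\bb C$.
\end{theorem}

\begin{proof}
Only the direct implication needs a proof. A graded isomorphism is a family $\varphi_g\in\GL(\f s)$ such that
\[
\ep'(g,h)\,\varphi_{g+h}[u,v]=\ep(g,h)\,[\varphi_gu,\varphi_hv].
\]
Hence $\ep$ and $\ep'$ have the same support $S$.

If $\varphi_g$ is a scalar multiple of an automorphism of $\f s$, let $\alpha(g)$ be that scalar. It is unique, because $c\id$ is an automorphism only for $c=1$. Otherwise put $\alpha(g)=1$. For $(g,h)\in S$, Lemma~\ref{le_isotopy} provides an automorphism $\sigma$ with
\[
\varphi_g=\alpha(g)\sigma,\qquad\varphi_h=\alpha(h)\sigma,\qquad
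\varphi_{g+h}=\frac{\ep(g,h)}{\ep'(g,h)}\,\alpha(g)\alpha(h)\,\sigma .
\]
The last scalar is therefore $\alpha(g+h)$, and $\ep'=\ep^\alpha$.
\end{proof}

\subsection{Lifting to a free abelian group}\label{sec32}

From now on the field is $\bb C$. An ungraded isomorphism need not respect a grading by a group with torsion, but it can be made to respect the weight spaces of a maximal torus. We therefore lift the problem to a free abelian group. The main point is that no information is lost in doing so.

Let $G$ be arbitrary. Let $\bb Z^{(G)}$ be the free abelian group on the set $G$, let $\pi\colon\bb Z^{(G)}\to G$ be the natural map, and let $K=\ker\pi$. Denote by $\Gamma$ the set of nonzero elements of $\bb Z^{(G)}$ with nonnegative coordinates, and by $|\gamma|$ the sum of the coordinates of $\gamma$. A \bfemph{box} is a set
\[
P=\{\gamma\in\Gamma\mid\gamma\le\gamma_0\text{ in every coordinate}\},\qquad\gamma_0\in\Gamma .
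\]
Boxes are finite, and each finite subset of $\Gamma$ lies in one.

\begin{define}
Let $S\subseteq G\times G$. A map $\delta\colon S\to\bb C^\times$ \bfemph{splits} on the box $P$ if there is $\alpha\colon P\to\bb C^\times$ such that
\begin{equation}\label{eq_split}
\alpha(\gamma)\alpha(\gamma')=\delta(\pi\gamma,\pi\gamma')\,\alpha(\gamma+\gamma')
\end{equation}
whenever $\gamma\ne\gamma'$, $(\pi\gamma,\pi\gamma')\in S$ and $\gamma+\gamma'\in P$.
\end{define}

\begin{lemma}\label{le_descent}
If $\delta$ splits on every box, then there is $\beta\colon G\to\bb C^\times$ such that $\delta(g,h)=\beta(g)\beta(h)/\beta(g+h)$ for all $(g,h)\in S$.
\end{lemma}

\begin{proof}
The equations \eqref{eq_split}, taken over all of $\Gamma$, prescribe the values of a homomorphism $\bb Z^{(\Gamma)}\to\bb C^\times$ on a family of elements. A linear relation among these elements involves only finitely many of them, so the prescribed values respect it. As $\bb C^\times$ is divisible, there is one map $\alpha\colon\Gamma\to\bb C^\times$ satisfying all the equations.

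Let $K^+$ be the monoid of elements of $K$ with nonnegative coordinates. Then $K=K^+-K^+$. Indeed, write $\kappa\in K$ as $\gamma_1-\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$, and add to both terms the basis vector indexed by $-\pi\gamma_1$. Call $\gamma+K^+$, for $\gamma\in\Gamma$, a \emph{tail over} $\pi\gamma$. It follows that any two tails over the same element contain a common tail. Put
\[
\rho_\kappa(\gamma)=\alpha(\gamma+\kappa)/\alpha(\gamma),\qquad\kappa\in K^+ .
\]
We say that $g\in G$ \emph{has character} $\chi\in\Hom(K,\bb C^\times)$ if $\rho_\kappa(\gamma)=\chi(\kappa)$ for all $\kappa\in K^+$ and all $\gamma$ in some tail over $g$. An element has at most one character.

We claim that, for $(g,h)\in S$, the elements $g$, $h$ and $g+h$ have a common character. Let $\gamma$ and $\gamma'$ lie over $g$ and $h$. Dividing two instances of \eqref{eq_split} gives
\begin{equation}\label{eq_rho}
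\begin{aligned}
\rho_\kappa(\gamma)&=\rho_\kappa(\gamma+\gamma')&&\text{if }\gamma'\ne\gamma,\ \gamma+\kappa,\\
\rho_\kappa(\gamma')&=\rho_\kappa(\gamma+\gamma')&&\text{if }\gamma\ne\gamma',\ \gamma'+\kappa .
\end{aligned}
\end{equation}
The fibres of $\Gamma\to G$ are infinite, so $\rho_\kappa$ takes a single value $\chi(\kappa)$ on the fibres over $g$ and $h$. Since $\rho_{\kappa+\kappa'}(\gamma)=\rho_{\kappa'}(\gamma+\kappa)\rho_\kappa(\gamma)$, the map $\chi$ is multiplicative on $K^+$ and extends to $K$. Now fix $\gamma,\gamma'$ with $|\gamma|>|\gamma'|$. The first line of \eqref{eq_rho} applies to $(\gamma+\kappa',\gamma')$ for every $\kappa'\in K^+$. So $\rho_\kappa=\chi(\kappa)$ on the tail $\gamma+\gamma'+K^+$, and the claim follows.

For every $\chi$, choose an extension $\tilde\chi$ to $\bb Z^{(G)}$. If $g$ has character $\chi$, then $\alpha/\tilde\chi$ is constant on a tail over $g$. Let $\beta(g)$ be this constant, and put $\beta(g)=1$ if $g$ has no character. Given $(g,h)\in S$, choose distinct $\gamma,\gamma'$ over $g,h$ such that $\gamma$, $\gamma'$ and $\gamma+\gamma'$ lie in the corresponding tails. Dividing \eqref{eq_split} by $\tilde\chi(\gamma)\tilde\chi(\gamma')=\tilde\chi(\gamma+\gamma')$ gives the result.
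\end{proof}

\subsection{Classification up to isomorphism}\label{sec33}

Let $S$ be the support of a generic graded contraction, and let $P$ be a box. Choose a homomorphism $\ell\colon\bb Z^{(G)}\to\bb C$ that is injective on $P$. The formula
\[
[e_\gamma,e_{\gamma'}]=\ell(\gamma'-\gamma)\,e_{\gamma+\gamma'}
\]
defines a Lie bracket of Witt type on the space with basis $\{e_\gamma\mid\gamma\in\Gamma\}$. The $e_\gamma$ with $\gamma\notin P$ span an ideal. Grade the quotient by $\deg e_\gamma=\pi\gamma$, apply $\one_S$ to it, and call the result $\f m_{S,P}$. This is a nilpotent Lie algebra with basis $\{e_\gamma\mid\gamma\in P\}$. Its nonzero brackets correspond exactly to the equations \eqref{eq_split}.

Next we mark its generators so that they can be told apart. The derived algebra of $\f m_{S,P}$ is spanned by basis vectors. Let $x_1,\dots,x_p$ be the basis vectors that are neither central nor in the derived algebra. For each $i$, choose $h_i\in G$ with $(\deg x_i,h_i)\in S$, which is possible since $x_i$ is not central. Choose also distinct positive multiples $n_1,\dots,n_p$ of $|P|+1$. Adjoin new basis vectors $u_{ij}$ and $v_{ij}$, for $1\le j\le n_i$, of degrees $h_i$ and $\deg x_i+h_i$. The only new nonzero brackets of basis vectors are
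\[
[x_i,u_{ij}]=-[u_{ij},x_i]=v_{ij}.
\]
The coordinate of $x_i$ vanishes on the derived algebra, so each $\langle u_{ij},v_{ij}\rangle$ is a module for $\f m_{S,P}$. We obtain a nilpotent $G$-graded Lie algebra $\la_{S,P}$.

\begin{lemma}\label{le_marking}
Let $\ep$ and $\ep'$ be generic graded contractions with support $S$, and let $\la=\la_{S,P}$. If $\la^{\ep'}\cong\la^\ep$ as ungraded Lie algebras, then $\ep'/\ep\colon S\to\bb C^\times$ splits on $P$.
\end{lemma}

\begin{proof}
Give $e_\gamma$ the weight $\gamma$, give each $u_{ij}$ a new independent weight, and give $v_{ij}$ the sum of the weights of $x_i$ and $u_{ij}$. This defines a torus of automorphisms of both contracted algebras, with pairwise distinct weights on the basis. Every linear map commuting with it is diagonal. So, in each algebra, the identity component of the group of diagonal automorphisms is a maximal torus of the automorphism group, and its weight spaces are the coordinate lines. Maximal tori are conjugate. Hence there is an isomorphism $\varphi\colon\la^{\ep'}\to\la^\ep$ that permutes the coordinate lines.

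For a basis vector $b$, the rank of $\ad b$ is the number of basis vectors not commuting with $b$. In both algebras it lies in $[n_i,n_i+|P|]$ if $b=x_i$, and it is at most $|P|$ for the remaining basis vectors. These intervals are disjoint, so $\varphi$ fixes each line $\bb Cx_i$.

Suppose that $e_\gamma$ occurs in a nonzero bracket of $\f m_{S,P}$, as a factor or as the result. Then either it is some $x_i$, or it is a multiple of a nonzero bracket $[e_{\gamma_1},e_{\gamma_2}]$ with $|\gamma_1|,|\gamma_2|<|\gamma|$. By induction, $\varphi(e_\gamma)=\alpha(\gamma)e_\gamma$ for some scalar $\alpha(\gamma)$. Put $\alpha(\gamma)=1$ for the other $\gamma\in P$. The fact that $\varphi$ preserves brackets is precisely \eqref{eq_split} for $\delta=\ep'/\ep$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th_main}
Let $G$ be any abelian group, and let $\ep,\ep'$ be complex generic graded contractions. The following are equivalent:
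\begin{enumerate}
\item[\rm(i)] $\ep\sim_n\ep'$;
\item[\rm(ii)] $\la^\ep$ and $\la^{\ep'}$ are graded-isomorphic for every $G$-graded Lie algebra $\la$;
\item[\rm(iii)] $\la^\ep$ and $\la^{\ep'}$ are isomorphic as ungraded Lie algebras for every nilpotent $G$-graded Lie algebra $\la$.
\end{enumerate}
If $G$ is finite, there is one nilpotent $G$-graded Lie algebra $\la$ such that, for all $\ep$ and $\ep'$, the condition $\la^\ep\cong\la^{\ep'}$ implies $\ep\sim_n\ep'$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii). Grade the Heisenberg algebra $[x,y]=z$ with degrees $g$, $h$, $g+h$. Its contraction by $\ep$ is abelian exactly when $\ep(g,h)=0$. So $\ep$ and $\ep'$ have the same support $S$. By Lemma~\ref{le_marking}, $\ep'/\ep$ splits on every box, and Lemma~\ref{le_descent} gives $\ep'=\ep^\beta$.

Now let $G$ be finite. The maps $\delta$ that split on $P$ form a closed subgroup of $(\bb C^\times)^S$, which decreases as $P$ grows. By noetherianity there is one box $P$ such that, for each of the finitely many supports $S$, splitting on $P$ implies splitting on every box.

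Let $\la$ be the direct sum of all the algebras $\la_{S,P}$ and, for each $(g,h)\in G\times G$, of an algebra with brackets $[x,u_j]=v_j$, $1\le j\le n_{g,h}$, where $\deg x=g$ and $\deg u_j=h$. Choose all the integers $n_i$ and $n_{g,h}$ in the construction to be distinct positive multiples of $|P|+1$. If $\la^\ep\cong\la^{\ep'}$, then as in Lemma~\ref{le_marking} some isomorphism permutes the coordinate lines. There is a basis vector $b$ of $\la^\ep$ with $\ad b$ of rank $n_{g,h}$ exactly when $\ep(g,h)\ne0$. So the two supports are equal, say to $S$. The rest of the proof of Lemma~\ref{le_marking} applies to the summand $\la_{S,P}$, and Lemma~\ref{le_descent} finishes the proof.
\end{proof}

\section{Graded contractions of root decompositions}\label{sec4}

\subsection{Brackets adapted to a torus}

\begin{define}
The \bfemph{toral rank} of a Lie algebra $\f q$ is the dimension of the span of its roots with respect to a Cartan subalgebra.
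\end{define}

The conjugates of a Cartan subalgebra are dense in $\f q$. So the toral rank is also the dimension of the closure of the set of characteristic polynomials of the maps $\ad x$, $x\in\f q$. It is thus the generic rank of a Jacobian matrix that depends polynomially on the bracket. In particular it cannot grow under degeneration, and the contractions of $\f q$ with the same toral rank as $\f q$ form an open subset of the orbit closure.

Fix a space $V=\f t\oplus\bigoplus_{a\in\Phi}\bb Ce_a$, where $\dim\f t=r$ and $\Phi$ is a finite spanning subset of $\f t^*$ not containing $0$. We call a Lie bracket on $V$ \bfemph{adapted} if $[\f t,\f t]=0$ and $[h,e_a]=a(h)e_a$ for $h\in\f t$. Then $\f t$ is a Cartan subalgebra, and the toral rank is $r$. Let $T\cong(\bb C^\times)^\Phi$ be the torus that fixes $\f t$ pointwise and rescales the $e_a$. Let $\Aut\Phi$ be the stabilizer of $\Phi$ in $\GL(\f t^*)$.

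\begin{prop}\label{pr_torus}
Let $\mu$ be an adapted bracket.
\begin{enumerate}
\item[\rm(i)] If an adapted bracket is isomorphic to $\mu$, then some isomorphism preserves $\f t$ and induces an element of $\Aut\Phi$. If this element is trivial, the isomorphism belongs to $T$.
\item[\rm(ii)] Every degeneration of $\mu$ of toral rank $r$ is isomorphic to a bracket in $\overline{T\mu}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) follows from the conjugacy of Cartan subalgebras.

(ii) Let $\Sigma$ be the set of polynomials $X^r\prod_a(X-a(h))$, $h\in\f t$. It is the image of $\f t$ under a finite morphism, so it is closed and irreducible of dimension $r$. It contains the characteristic polynomial of $\ad x$ for every $x$ and every bracket in the orbit of $\mu$. The same then holds for the brackets in the closure of the orbit.

Let $\nu=\lim\nu_k$ have toral rank $r$, where $\nu_k=A_k\cdot\mu$. The characteristic polynomials of $\nu$ are dense in $\Sigma$. So there is $x$ such that $\ad_\nu x$ has $|\Phi|$ distinct nonzero eigenvalues. The same holds for $\ad_{\nu_k}x$ when $k$ is large. The nilspaces $\f t_\infty$ and $\f t_k$ of these operators have dimension $r$, which is the least possible, so they are Cartan subalgebras. The spectral projections $p_k$ onto $\f t_k$ converge to the spectral projection onto $\f t_\infty$.

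Composing $A_k$ with an automorphism of $\mu$, we may assume that $A_k\f t=\f t_k$. Then the $A_ke_a$ are eigenvectors of $\ad_{\nu_k}x$. After passing to a subsequence, there are $s_k\in T$ such that the vectors $A_ks_ke_a$ converge to eigenvectors $e'_a$ of $\ad_\nu x$, one for each nonzero eigenvalue. The $e'_a$ are root vectors for $\f t_\infty$. Let $a'$ be the corresponding roots, which span $\f t_\infty^*$ by hypothesis.

Consider $\psi_k=A_k^{-1}p_k\colon\f t_\infty\to\f t$. The number $a(\psi_ky)$ is the eigenvalue of $\ad_{\nu_k}(p_ky)$ on $A_ks_ke_a$, so it tends to $a'(y)$. As $\Phi$ spans $\f t^*$, the maps $\psi_k$ converge to a map $\psi$ with $a\circ\psi=a'$. As the $a'$ span $\f t_\infty^*$, the map $\psi$ is bijective. Hence $A_k|_{\f t}=p_k\psi_k^{-1}$ tends to $\psi^{-1}$, and $A_ks_k$ converges to an invertible map $A$. Finally,
\[
s_k^{-1}\cdot\mu=(A_ks_k)^{-1}\cdot\nu_k\longrightarrow A^{-1}\cdot\nu .\qedhere
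\]
\end{proof}

\subsection{Simple Lie algebras}\label{sec42}

Let $\f g=\f t\oplus\bigoplus_{a\in\Phi}\bb Ce_a$ be a simple Lie algebra of rank $r$, with bracket $\mu$. Put
\[
\mathcal P=\{(a,b)\in\Phi\times\Phi\mid a+b\in\Phi\cup\{0\}\}.
\]
A \bfemph{root contraction} is a graded contraction $\ep$ of this decomposition such that $\ep(0,a)=1$ for all $a\in\Phi$. Only its values on $\mathcal P$ matter, so we regard it as a function on $\mathcal P$. Its bracket $\mu^\ep$ is adapted. The torus $T$ acts on root contractions by the normalizations with $\alpha(0)=1$, and $\Aut\Phi$ acts by permuting $\mathcal P$.

\begin{define}
A map $f\colon\Phi\cup\{0\}\to\bb R$ with $f(0)=0$ is \bfemph{concave} if $f(a)+f(b)\ge f(a+b)$ for all $(a,b)\in\mathcal P$. The concave maps form a polyhedral cone $\mathcal C(\Phi)$. For a face $F$, let $\ep_F$ be the characteristic function of the set of pairs in $\mathcal P$ for which equality holds throughout $F$, and let $\f g_F=\f g^{\ep_F}$.
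\end{define}

Put $Y=\overline{T\mu}$, and identify a point $\mu^\ep$ of $Y$ with $\ep$. By \eqref{eq_toric}, $Y$ is the disjoint union of the orbits $T\ep_F$. In particular each $\f g_F$ is a Lie algebra, and a contraction of $\f g$.

\begin{theorem}\label{th_simple}
Let $\f g$ be a complex simple Lie algebra of rank $r$.
\begin{enumerate}
\item[\rm(i)] Two root contractions give isomorphic Lie algebras if and only if they differ by a normalization and an element of $\Aut\Phi$.
\item[\rm(ii)] For a root contraction $\ep$, the algebra $\f g^\ep$ is a contraction of $\f g$ if and only if $\ep\in T\ep_F$ for some face $F$ of $\mathcal C(\Phi)$.
\item[\rm(iii)] The map $F\mapsto\f g_F$ induces a bijection from the $\Aut\Phi$-orbits of faces of $\mathcal C(\Phi)$ onto the isomorphism classes of all the contractions of $\f g$ of toral rank $r$.
\item[\rm(iv)] $\f g_{F'}$ is a contraction of $\f g_F$ if and only if $wF\subseteq F'$ for some $w\in\Aut\Phi$.
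\end{enumerate}
\end{theorem}

\begin{proof}
Each $w\in\Aut\Phi$ is induced by an automorphism of $\f g$ preserving $\f t$. This automorphism is also an isomorphism $\f g^\ep\to\f g^{w\ep}$. So (i) follows from Proposition~\ref{pr_torus}(i).

By Proposition~\ref{pr_torus}(ii), every contraction of $\f g$ of toral rank $r$ is isomorphic to some $\f g_F$. Since $w\ep_F=\ep_{wF}$, and since different faces give different supports, (ii) and (iii) follow from (i). For (iv), apply Proposition~\ref{pr_torus}(ii) to the bracket of $\f g_F$, and use \eqref{eq_toric} and (i).
\end{proof}

\begin{example}
For $\f{sl}_3$, the cone $\mathcal C(\Phi)$ modulo linear functions is given by $x_j\ge0$ and $x_j\ge c$ $(j=1,2,3)$ in $\bb R^4$. It is the cone over a triangular bipyramid, and $\Aut\Phi$ acts as the full symmetry group of the bipyramid. So $\f{sl}_3$ has exactly seven contractions of toral rank $2$, itself included. Two of them correspond to vertices, two to edges, one to the facets and one to the interior.
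\end{example}

\section{Generic graded contractions as limits}\label{sec5}

In this section $G$ is finite, and $\f s$ is a complex simple Lie algebra of rank at least $2$.

\begin{theorem}\label{th_gradedlimits}
For generic graded contractions $\ep$ and $\ep'$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\ep'$ is a limit of normalizations of $\ep$;
\item[\rm(ii)] $\la^{\ep'}$ is a graded degeneration of $\la^\ep$ for every $G$-graded Lie algebra $\la$;
\item[\rm(iii)] $\la^{\ep'}$ is a graded degeneration of $\la^\ep$ for $\la=\f s\otimes\bb C[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs a proof. Let $\mu$ be the bracket of $\f s$. For a generic graded contraction $\eta$, the bracket of $\la^\eta$ is the point $w_\eta=(\eta(g,h)\mu)_{g,h}$ of
\[
W=\bigoplus_{(g,h)\in G\times G}\Hom(\f s\otimes\f s,\f s).
\]
The group $H=\prod_g\SL(\la_g)$ acts on $W$.

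Take a basis of a compact form of $\f s$ that is orthonormal for minus the Killing form, and give $W$ the associated Hermitian product. The structure constants $c_{ijk}$ are real and totally skew-symmetric, and $\sum_{j,k}c_{ijk}c_{i'jk}=\delta_{ii'}$. So, if $X\in\f{gl}(\f s)$ acts on any one of the three indices of $\mu$, then $\langle X\mu,\mu\rangle=\pm\operatorname{tr}X$. It follows that $\langle Xw_\eta,w_\eta\rangle=0$ for all $X$ in the Lie algebra of $H$. By the theorem of Kempf and Ness \cite{KN}, this condition implies that the orbit $Hw_\eta$ is closed and that $w_\eta$ has minimal norm in it.

An element of $\prod_g\GL(\la_g)$ is the product of an element of $H$ and a map that is scalar on each component. So (iii) says that $w_{\ep'}=\lim A_kw_{\eta_k}$, with $A_k\in H$ and $\eta_k\sim_n\ep$. Since $\|w_{\eta_k}\|\le\|A_kw_{\eta_k}\|$, a subsequence of $(\eta_k)$ converges to a generic graded contraction $\eta$. Every $H$-invariant polynomial takes the same value at $w_\eta$ and at $w_{\ep'}$. Invariants separate closed orbits, so $w_{\ep'}\in Hw_\eta$. Theorem~\ref{th_graded} now gives $\ep'\sim_n\eta$, and (i) follows.
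\end{proof}

For unital contractions we can allow arbitrary changes of basis.

\begin{theorem}\label{th_limits}
A unital generic graded contraction $\ep$ is continuous if and only if $\la^\ep$ is a contraction of $\la$, as an ungraded Lie algebra, for every $G$-graded Lie algebra $\la$.
\end{theorem}

\begin{proof}
The direct implication is clear. For the converse we may assume $n=|G|\ge2$. Let $S$ be the support of $\ep$. We check the two conditions at the end of \S\ref{sec22}.

First take $\la=\f{sl}_n$, with rows and columns indexed by $G$, and with the matrix unit $E_{uv}$ in degree $u-v$. Since $\ep$ is unital, it acts on $\la$ as a root contraction. By Theorem~\ref{th_simple}(ii) there are real numbers $f(u,v)$, with $f(u,u)=0$, such that
\[
f(u,v)+f(v,w)\ge f(u,w),
\]
with equality exactly when $(u-v,v-w)\in S$. Put $\bar f(g)=\sum_wf(w+g,w)$. Summing the inequalities for the triples $(w+g+h,\,w+h,\,w)$ over $w$ gives $\bar f(g)+\bar f(h)\ge\bar f(g+h)$, with equality exactly on $S$.

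Next let $P$ be a box whose side lengths are positive and pairwise distinct. Take $\la=\f t\ltimes\f m_{S,P}$, where $\f t=\Hom(\bb Z^{(G)},\bb C)$ lies in degree $0$ and $[h,e_\gamma]=h(\gamma)e_\gamma$. The brackets $\mu$ of $\la$ and $\mu^\ep$ of $\la^\ep$ are both adapted, with $\Phi=P$. A linear symmetry of $P$ permutes the basis vectors of $\bb Z^{(G)}$, which are the elements that are not sums of two elements of $P$, and it preserves the side lengths. So $\Aut\Phi$ is trivial, and Proposition~\ref{pr_torus} gives $\mu^\ep\in\overline{T\mu}$.

The brackets $\mu^\ep$ and $\mu$ have the same nonzero structure constants up to nonzero factors, so \eqref{eq_toric} shows that $\mu^\ep\in T\mu$. This says that $\ep|_S$ splits on $P$. Every box lies in a box of this kind, and Lemma~\ref{le_descent} yields $\ep\sim_n\one_S$.
\end{proof}

\section{Properties of the variety of contractions of a simple Lie algebra}\label{sec6}

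We keep the notation of \S\ref{sec42}. Let $O$ be the $\GL(\f g)$-orbit of $\mu$. Its closure $\overline O$, with the reduced structure, is the variety of contractions of $\f g$.

\begin{prop}\label{pr_slice}
For $\eta\in Y$, the analytic germ of $\overline O$ at $\mu^\eta$ is the product of a smooth germ and the germ of $Y$ at $\eta$. The codimension of the $\GL(\f g)$-orbit of $\mu^\eta$ in $\overline O$ equals the codimension of $T\eta$ in $Y$.
\end{prop}

\begin{proof}
Fix $h_0\in\f t$ on which the roots take distinct nonzero values, and such that $a(h_0)+b(h_0)=c(h_0)$ implies $a+b=c$ for $a,b\in\Phi$ and $c\in\Phi\cup\{0\}$. Let $e_a^*$ be the coordinate along $e_a$, and put
\[
\mathcal M=\{A\in\GL(\f g)\mid A^{-1}h_0\in\f t,\ \ e_a^*(Ae_a)=1\text{ for all }a\in\Phi\}.
\]
These equations have independent differentials at the identity, so $\mathcal M$ is smooth there. We show that $(A,\eta')\mapsto A\cdot\mu^{\eta'}$ is an isomorphism from the germ of $\mathcal M\times Y$ at $(\id,\eta)$ onto the germ of $\overline O$.

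Let $\nu$ be any skew-symmetric bilinear map close to $\mu^\eta$. The operator $\nu(h_0,\cdot)$ has a simple eigenvalue near each $a(h_0)$. Let $e_a(\nu)$ be the eigenvector with $e_a^*(e_a(\nu))=1$, and let $\f t(\nu)$ be the complementary spectral subspace, which contains $h_0$. For $y\in\f t(\nu)$, let $a_\nu(y)$ be the coefficient of $e_a(\nu)$ in $\nu(y,e_a(\nu))$. Define $A(\nu)$ by sending $e_a$ to $e_a(\nu)$, and $\f t$ onto $\f t(\nu)$ in such a way that $a_\nu\circ A(\nu)=a$ on $\f t$ for the simple roots $a$. Then $A(\nu)$ lies in $\mathcal M$ and depends holomorphically on $\nu$. Moreover $A(B\cdot\mu^{\eta'})=B$ for $(B,\eta')\in\mathcal M\times Y$ near $(\id,\eta)$.

It remains to see that $A(\nu)^{-1}\cdot\nu\in Y$ for $\nu\in\overline O$ near $\mu^\eta$. By continuity it is enough to consider $\nu\in O$. Then $\f t(\nu)$ is a Cartan subalgebra, and the $a_\nu$ form a root system isomorphic to $\Phi$. Put $0_\nu=0$. Evaluation at $h_0$ shows that $a_\nu+b_\nu=c_\nu$ implies $a+b=c$. The two root systems have equally many such relations, so the converse holds too. Hence $a\mapsto a_\nu$ is an isomorphism of root systems. By the isomorphism theorem for simple Lie algebras, $A(\nu)^{-1}\cdot\nu\in T\mu$.

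By Theorem~\ref{th_simple}(i), the orbit of $\mu^\eta$ corresponds locally to $\mathcal M\times\bigcup_{w\in\Aut\Phi}Tw\eta$. This proves the last assertion.
\end{proof}

Now let $\f g=\f{sl}_n$, with rows and columns indexed by a set $I$ containing a distinguished element $o$. Let $[u,v]$, for $u\ne v$, be the basis vector of $\bb Z^\Phi$ attached to the root of $E_{uv}$, and put $[u,u]=0$. The variety $Y$ is the spectrum of the algebra of the monoid generated by the \emph{triangles}
\[
\Delta(u,v,w)=[u,v]+[v,w]-[u,w],\qquad u\ne v\ne w .
\]
Let $\Lambda$ be the group they generate. Put $s_{uv}=[u,o]+[o,v]-[u,v]$ and $m_v=s_{vv}$. Then $s_{uo}=s_{ov}=0$, and
\begin{equation}\label{eq_triangle}
\Delta(u,v,w)=m_v-s_{uv}-s_{vw}+s_{uw}.
\end{equation}
So the $s_{uv}$ with $u,v\ne o$, including the $m_v$, form a basis of $\Lambda$. Three special cases of \eqref{eq_triangle} are
\begin{equation}\label{eq_special}
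\Delta(u,o,v)=s_{uv},\qquad\Delta(o,u,v)=m_u-s_{uv},\qquad\Delta(u,v,o)=m_v-s_{uv}.
\end{equation}

By a \bfemph{pointed monoid} we mean a finitely generated submonoid $Q$ of some $\bb Z^d$ with $Q\cap(-Q)=\{0\}$. The toric variety $\Spec\bb C[Q]$, which need not be normal, has a unique fixed point.

\begin{lemma}\label{le_face}
Let $\theta\colon\Lambda\to\bb Z^d$ be a homomorphism such that the images of the triangles generate a pointed monoid $Q$. Suppose that $\ker\theta$ is generated by the set $S$ of triangles that it contains. Then $\one_S\in Y$, and an open neighbourhood of $\one_S$ is the product of $\Spec\bb C[Q]$ and a torus, with $\one_S$ lying over the fixed point.
\end{lemma}

\begin{proof}
Compose $\theta$ with a linear form that is positive on $Q\setminus\{0\}$, and extend the result to $\bb Z^\Phi$. We get a concave map for which equality holds exactly on $S$, so $\one_S\in Y$. Inverting the coordinates in $S$ replaces the monoid of triangles by $\theta^{-1}(Q)$. As $\theta(\Lambda)$ is free, $\theta^{-1}(Q)\cong Q\times\ker\theta$.
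\end{proof}

\begin{theorem}\label{th_universal}
For every pointed monoid $Q$ there are an integer $n$ and a contraction of $\f{sl}_n$ at which the variety of contractions of $\f{sl}_n$ is analytically the product of a smooth germ and the germ of $\Spec\bb C[Q]$ at its fixed point.
\end{theorem}

\begin{proof}
The case $Q=\{0\}$ is trivial. Otherwise, start from a finite set of nonzero generators of $Q$ and a finite presentation of the group they generate. Introduce partial sums, and repeated copies of generators, as new generators. We obtain nonzero generators $q_1,\dots,q_m$ of $Q$ such that the group is presented by finitely many relations of the forms
\[
q_i=q_j\quad(i\ne j),\qquad\qquad q_k=q_i+q_j\quad(i,j,k\text{ distinct}).
\]

We build $I$ and $\theta$ together. The set $I$ contains $o$ and elements $p_1,\dots,p_m$, with $\theta(m_{p_i})=q_i$. Each relation contributes new elements as follows.
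\begin{itemize}
\item[-] A relation $q_i=q_j$ contributes an element $b$, and $\theta$ takes the value $q_i$ on $m_b$, $s_{p_ib}$ and $s_{p_jb}$.
\item[-] A relation $q_k=q_i+q_j$ contributes elements $b$ and $c$. The map $\theta$ takes the value $q_i$ on $s_{p_ic}$, the value $q_k$ on $m_c$ and $s_{p_kc}$, and the value $q_j$ on $m_b$, $s_{cb}$, $s_{p_jb}$ and $s_{p_kb}$.
\end{itemize}
All the other $s_{uv}$ with $u\ne v$ are sent to $0$. Call a pair $(u,v)$ with $u\ne v$ an \emph{arrow} if $\theta(s_{uv})\ne0$.

We check that every triangle is sent into $Q$. For each arrow $(u,v)$, both $\theta(m_u-s_{uv})$ and $\theta(m_v-s_{uv})$ lie in $Q$. So \eqref{eq_triangle} gives $\theta(\Delta(u,v,w))\in Q$, unless both $(u,v)$ and $(v,w)$ are arrows. The only such triples are $(p_i,c,b)$ and $(p_k,c,b)$ for a relation of the second kind. Their images are $q_k-q_i-q_j+0=0$ and $q_k-q_k-q_j+q_j=0$. Finally, the triangles $\Delta(p_i,o,p_i)=m_{p_i}$ are sent to the generators of $Q$.

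Now work modulo the triangles in $\ker\theta$, using \eqref{eq_special}. We have $s_{uv}\equiv0$ if $u\ne v$ and $(u,v)$ is not an arrow. A relation of the first kind gives
\[
m_{p_i}\equiv s_{p_ib}\equiv m_b\equiv s_{p_jb}\equiv m_{p_j}.
\]
A relation of the second kind gives
\[
s_{p_ic}\equiv m_{p_i},\qquad m_c\equiv s_{p_kc}\equiv m_{p_k},\qquad s_{cb}\equiv s_{p_kb}\equiv m_b\equiv s_{p_jb}\equiv m_{p_j},
\]
and then $\Delta(p_i,c,b)\equiv0$ becomes $m_{p_k}\equiv m_{p_i}+m_{p_j}$. So the quotient of $\Lambda$ by these triangles is generated by the $m_{p_i}$, which satisfy all the defining relations of the group generated by $Q$. Hence $\theta$ is injective on this quotient. The theorem follows from Lemma~\ref{le_face} and Proposition~\ref{pr_slice}.
\end{proof}

\begin{example}
Let $Q\subset\bb Z$ be generated by $2$ and $3$, so that $\Spec\bb C[Q]$ is a cuspidal curve. Take $(q_1,\dots,q_6)=(2,2,4,6,3,3)$, with the relations
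\[
q_1=q_2,\quad q_5=q_6,\quad q_3=q_1+q_2,\quad q_4=q_1+q_3,\quad q_4=q_5+q_6 .
\]
Then $|I|=15$, and each repetition of the first relation adds one element. So the variety of contractions of $\f{sl}_n$ is not normal for any $n\ge15$.
\end{example}

\begin{cor}\label{cor_maximal}
Let $n\ge3$, and write $n-1=p+q$ with $p,q\ge1$ and $|p-q|\le1$. Then $\f{sl}_n$ has at least $2^{(p-1)(q-1)}/(2\cdot n!)$ pairwise non-isomorphic contractions whose orbits have codimension one in $\overline O$. In particular, $\overline O\setminus O$ has at least $2^{n^2/4-O(n\log n)}$ irreducible components.
\end{cor}

\begin{proof}
Divide $I\setminus\{o\}$ into parts of sizes $p$ and $q$, and take a connected bipartite graph on these parts. There are at least $2^{(p-1)(q-1)}$ such graphs, for instance those containing a fixed spanning tree. Direct the edges from the first part to the second. Put $\theta(m_v)=1$ for $v\ne o$, put $\theta(s_{uv})=1$ for each edge $(u,v)$, and send the other $s_{uv}$ to $0$.

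No two edges are consecutive, so \eqref{eq_triangle} shows that the triangles are sent into $\bb Z_{\ge0}$. Modulo the triangles in $\ker\theta$, we have $m_u\equiv s_{uv}\equiv m_v$ along each edge, and $s_{uv}\equiv0$ for the other pairs with $u\ne v$. The graph is connected, so Lemma~\ref{le_face} applies with $Q=\bb Z_{\ge0}$. By Proposition~\ref{pr_slice}, the corresponding contraction has an orbit of codimension one. The graph can be read from the triangles $\Delta(u,o,v)$ that lie in $\ker\theta$. Since $|\Aut\Phi|=2\cdot n!$, the count follows from Theorem~\ref{th_simple}(iii).
\end{proof}

\section{Conclusions and further work}

For a fixed graded Lie algebra, equivalence by normalization, graded isomorphism and isomorphism are three different relations \cite{DMS}. Theorem~\ref{th_main} shows that they coincide for generic graded contractions once all graded Lie algebras are taken into account, and that for a finite group one algebra is enough to see this. For root contractions, isomorphism differs from normalization only by the symmetries of the root system. These graded contractions include all the contractions of maximal toral rank, so they represent every point of a dense open subset of the variety of contractions.

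Three problems remain open here. First, we have proved Theorem~\ref{th_limits} only for unital contractions. For the others, Theorem~\ref{th_gradedlimits} excludes graded degenerations, but we do not know whether a discrete contraction can be an ungraded degeneration of every $\la$. Second, over $\bb R$ we have proved the conjecture in its original graded form, but not the ungraded form. Lemma~\ref{le_descent} uses the divisibility of $\bb C^\times$, and other test algebras would be needed to detect signs. Third, our results do not decide the isomorphism problem for the graded contractions of a fixed non-toral grading, such as those in \cite{DMS,DMS2,CDM}, where the neutral component need not contain a torus with one-dimensional root spaces.

\begin{thebibliography}{99}

\bibitem{Avis} Avis, D.; \emph{On the extreme rays of the metric cone.} Canad. J. Math. \textbf{32} (1980), 126--144.

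\bibitem{BT} Bruhat, F. and Tits, J.; \emph{Groupes r\'eductifs sur un corps local, I.} Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{Burde} Burde, D.; \emph{Contractions of Lie algebras and algebraic groups.} Arch. Math. (Brno) \textbf{43} (2007), 321--332.

\bibitem{Carles} Carles, R.; \emph{Sur certaines classes d'alg\`ebres de Lie rigides.} Math. Ann. \textbf{272} (1985), 477--488.

\bibitem{CPSW} Couture, M.; Patera, J.; Sharp, R.T. and Winternitz, P.; \emph{Graded contractions of $\f{sl}(3,\bb C)$.} J. Math. Phys. \textbf{32} (1991), 2310--2318.

\bibitem{CLS} Cox, D.; Little, J. and Schenck, H.; Toric varieties. Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{CDM} Cuenca, F.; Draper, C. and Meyer, T.L.; \emph{Graded contractions of the $\bb Z_2^3$-gradings on the exceptional Lie algebras coming from octonions.} arXiv:2508.02245.

\bibitem{DMS} Draper, C.; Meyer, T.L. and S\'anchez-Ortega, J.; \emph{Graded contractions of the $\bb Z_2^3$-grading on $\f g_2$.} arXiv:2307.05308.

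\bibitem{DMS2} Draper, C.; Meyer, T.L. and S\'anchez-Ortega, J.; \emph{Graded contractions on the orthogonal Lie algebras of dimensions 7 and 8.} arXiv:2409.18069.

\bibitem{Fujita} Fujita, H.; \emph{Full matrix algebras with structure systems.} Colloq. Math. \textbf{98} (2003), 249--258.

\bibitem{HN} Hrivn\'ak, J. and Novotn\'y, P.; \emph{Graded contractions of the Gell-Mann graded $\f{sl}(3,\bb C)$.} J. Math. Phys. \textbf{54} (2013), 081702.

\bibitem{HNPT} Hrivn\'ak, J.; Novotn\'y, P.; Patera, J. and Tolar, J.; \emph{Graded contractions of the Pauli graded $\f{sl}(3,\bb C)$.} Linear Algebra Appl. \textbf{418} (2006), 498--550.

\bibitem{IW} In\"on\"u, E. and Wigner, E.P.; \emph{On the contraction of groups and their representations.} Proc. Natl. Acad. Sci. U.S.A. \textbf{39} (1953), 510--524.

\bibitem{KN} Kempf, G. and Ness, L.; \emph{The length of vectors in representation spaces.} Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

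\bibitem{KK} Kochetov, M.V. and Koval, S.D.; \emph{Generic graded contractions of Lie algebras.} arXiv:2506.00610.

\bibitem{LL} Leger, G.F. and Luks, E.M.; \emph{Generalized derivations of Lie algebras.} J. Algebra \textbf{228} (2000), 165--203.

\bibitem{dMP} de Montigny, M. and Patera, J.; \emph{Discrete and continuous graded contractions of Lie algebras and superalgebras.} J. Phys. A \textbf{24} (1991), 525--547.

\bibitem{San} Santharoubane, L.J.; \emph{Kac--Moody Lie algebras and the classification of nilpotent Lie algebras of maximal rank.} Canad. J. Math. \textbf{34} (1982), 1215--1239.

\bibitem{Segal} Segal, I.E.; \emph{A class of operator algebras which are determined by groups.} Duke Math. J. \textbf{18} (1951), 221--265.

\bibitem{Vakil} Vakil, R.; \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces.} Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{WW95} Weimar-Woods, E.; \emph{Contractions of Lie algebras: generalized In\"on\"u--Wigner contractions versus graded contractions.} J. Math. Phys. \textbf{36} (1995), 4519--4548.

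\bibitem{WW06} Weimar-Woods, E.; \emph{The general structure of $G$-graded contractions of Lie algebras, I: The classification.} Canad. J. Math. \textbf{58} (2006), 1291--1340.

\end{thebibliography}

\end{document}
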